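# Kontsevich's finiteness conjecture for non-orientable 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $B\mathrm{Diff}_\partial(M)$ has the homotopy type of a finite CW complex for every compact connected 3-manifold $M$ with non-empty boundary. This was conjectured by Kontsevich and was known for orientable $M$. The proof adapts Boyd and Bregman's contractible space of separating systems to systems of spheres and projective planes, and to incompressible surfaces in orbifolds.

## 1. Introduction

Call a space *finite* if it has the weak homotopy type of a finite CW complex. Kontsevich conjectured that $B\mathrm{Diff}_\partial(M)$ is finite for every compact connected 3-manifold with non-empty boundary [Ki, Problem 3.48]. The previous results are as follows.

* Hatcher and McCullough [HM] proved it for orientable irreducible $M$.
* Nariman [Na] proved a homological version for connected sums of irreducible manifolds with boundary.
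* Boyd, Bregman and Steinebrunner [BBS] proved it for all orientable $M$. This is the strongest result recorded in the 2026 survey [B+].

We remove the orientability hypothesis. Call a union $F$ of components of $\partial M$ *admissible* if it is non-empty and $\partial M\setminus F$ consists of spheres and projective planes. Write $\mathrm{Diff}_F(M)$ for the group of diffeomorphisms fixing $F$ pointwise.

**Theorem A.** *Let $M$ be a compact connected 3-manifold, orientable or not, and let $F\subset\partial M$ be admissible. Then $B\mathrm{Diff}_F(M)$ is finite. In particular, Kontsevich's conjecture holds in full.*

**Corollary B.** *For every closed connected 3-manifold $M$, the space $B\mathrm{Diff}(M)$ is equivalent to a CW complex with finitely many cells in each dimension.*

Both statements are new for non-orientable $M$. They do not follow formally from the orientation cover, since finiteness properties need not pass to centralisers of involutions.

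The main difficulty comes from two-sided projective planes. Cutting along them and coning off gives orbifolds with isolated singular points. The theorems of Hatcher, Ivanov and Gabai on diffeomorphism groups do not cover these, so we prove the following extension.

**Theorem C.** *Let $O$ be a compact connected irreducible 3-orbifold with isolated singular points and contractible universal cover $\widetilde O$. Suppose $O$ is non-orientable or has boundary. Then the group $\mathcal K(O)$ of diffeomorphisms of $\widetilde O$ that commute with the deck group and fix $\partial\widetilde O$ pointwise is contractible.*

The key idea comes from Boyd and Bregman's work on split links [BB]. One considers all ways of cutting at once, contracts a discrete complex of disjoint systems by surgery, and transfers the result to the smooth topology. We use this for incompressible surfaces (§5) and for spheres and projective planes (§8), and we use a variant for arcs (§3). The reduction in §8 follows the plan of [BBS], and §7 draws on McCullough's analysis of mapping class groups [Mc].

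## 2. Preliminaries

Everything is smooth, and "contractible" means weakly contractible. We write $Y/\!\!/G$ for homotopy orbits and $M|S$ for $M$ cut along $S$. We freely use geometrisation, uniqueness of collars, and the Palais–Cerf restriction fibrations, including their equivariant forms. Finite spaces are closed under finite covers, homotopy pushouts, and fibrations with finite base and fibres.

### Quoted results

**(T1)** [Gr] We have $\mathrm{Diff}(S^2)\simeq O(3)$ and $\mathrm{Diff}(\mathbb RP^2)\simeq SO(3)$. For a compact aspherical surface $S$, the inclusion of $\mathrm{Diff}_\partial(S)$ into the space of self-maps fixing $\partial S$ is an equivalence onto a union of components.

**(T2)** [H1, H2, Iv] The groups $\mathrm{Diff}_\partial(D^3)$ and $\mathrm{Diff}_{S^2\times0}(S^2\times I)$ are contractible. The last assertion of (T1) also holds for compact $P^2$-irreducible Haken 3-manifolds. These include the $P^2$-irreducible manifolds that have boundary or are non-orientable. Hence $\mathcal K$ is contractible for them. It is also contractible for closed hyperbolic manifolds [Ga].

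**(T3)** Theorem A holds for orientable $M$ [BBS]. If $X$ is orientable and irreducible with $\partial X\ne\emptyset$, then $B\mathrm{Diff}_\partial(X)$ is finite and aspherical [HM]. In particular $\pi_0\mathrm{Diff}_\partial(X)$ is torsion-free.

**(T4)** [Lu, Theorem A.3.1] Let $c\mapsto Y_c$ be an order-preserving map from a poset to the open subsets of a space $Y$. If $\{c:y\in Y_c\}$ is contractible for each $y$, then $\operatorname{hocolim}_cY_c\simeq Y$.

**(T5)** [Qu, §1] Let $Z$ be a downward closed subset of a product of two posets. If all fibres of both projections of $Z$ are contractible, then the two posets are homotopy equivalent.

### Orbifolds

A *cone* is $D^3/\pm1$. A *cap* is a ball or a cone. The *capping* of a 3-manifold is obtained by attaching caps to all its boundary spheres and projective planes.

An *orbifold* $O$ will be a compact connected 3-orbifold whose singular points are finitely many interior cone points. Write $O^\circ$ for the regular part and $\pi=\pi_1(O^\circ)$ for the orbifold fundamental group. We call $O$ *irreducible* if every sphere or two-sided projective plane in the interior of $O^\circ$ bounds a cap. An *incompressible surface* is a compact, connected, aspherical, two-sided, $\pi_1$-injective surface properly embedded in $O^\circ$.

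Cutting along an incompressible surface preserves irreducibility. An irreducible orbifold with a sphere or projective plane in its boundary is a cap.

If $O$ is non-orientable, write $O=X/\tau$, where the manifold $X$ is the orientation cover. Put $\pi^+=\pi_1X$. Taking orientation-preserving lifts identifies $\mathrm{Diff}_\partial(O)$ with the centraliser of $\tau$ in $\mathrm{Diff}^+_\partial(X)$.

Suppose also that $O$ is irreducible. The projective plane theorem [He, 4.12] gives $\pi_2\widetilde O=0$, so $X$ is irreducible. Thus $\widetilde O$ is contractible unless $O$ is closed with $\pi$ finite. In that case $\pi=\mathbb Z/2$ [He, Chapter 9] and $X=S^3$. Involutions of $S^3$ with isolated fixed points are linear [Li, DL], so $O$ is then
$$\mathbb S=S^3/\mathrm{diag}(1,-1,-1,-1).$$

**Lemma 2.1.** *Let $O$ be irreducible, and let $T\subset\partial O$ be a compact connected aspherical $\pi_1$-injective surface. Let $A$ be incompressible, with $\partial A\subset\operatorname{int}T$. Suppose there are lifts $\widetilde A,\widetilde T\subset\widetilde O$ with $\partial\widetilde A\subset\widetilde T$ and $\mathrm{Stab}(\widetilde A)\subset\mathrm{Stab}(\widetilde T)$. Then $A$ is parallel in $O^\circ$ to a subsurface of $T$.*

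*Proof.* By contractibility, $\widetilde A$ is equivariantly homotopic into $\widetilde T$ relative to its boundary. For orientable $O$ the lemma is therefore Waldhausen's [Wa, §5].

Otherwise, apply that case in $X$. Choose a minimal product region $R$ between a component $A^+$ of the preimage of $A$ and the preimage of $T$.

Suppose $\tau A^+\ne A^+$. Then $\tau A^+$ misses $R$, since otherwise the orientable case inside $R$ gives a smaller region. So $R$ and $\tau R$ each miss the frontier of the other. They are therefore disjoint, and $R$ embeds in $O^\circ$.

Suppose $\tau A^+=A^+$. Since $A$ is two-sided, $\tau R=R$. The orbifold $R/\tau$ has the torsion-free fundamental group $\pi_1A$, so it is a manifold. It is a product by the h-cobordism theorem [He, 10.2]. ∎

## 3. Projective planes in $\mathbb RP^2\times\mathbb R$

**Proposition 3.1.** *Let $S$ be a compact connected surface.*

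*(a) The group $C(S)$ of diffeomorphisms of $S\times I$ fixing $S\times0\cup\partial S\times I$ is contractible.*

*(b) The space of surfaces in $S\times\mathbb R$ isotopic to $S\times0$ relative to the boundary is contractible.*

*(c) Every two-sided projective plane in $\mathbb RP^2\times\mathbb R$ is isotopic to $\mathbb RP^2\times0$.*

*Proof.* The space in (b) is the base of a principal $C(S)$-bundle whose total space is a contractible space of collars. So (a) and (b) are equivalent. For $S^2$, use (T2).

For aspherical $S$, (T1) and (T2) show that the connecting map $\Omega\mathrm{Diff}_\partial(S)\to\mathrm{Diff}_\partial(S\times I)$ of the fibration $C(S)\to\mathrm{Diff}_\partial(S)$ is an equivalence. The image of this fibration is the identity component, so (a) follows.

Put $P=\mathbb RP^2$. It remains to show that the space $\mathcal R$ of all two-sided projective planes $\Pi\subset P\times\mathbb R$ is contractible. Each $\Pi$ carries the fundamental group and is homologous to $P$ mod 2. It therefore divides $P\times\mathbb R$ into an open lower region $L$ and an open upper region $U$.

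A *strand* is the graph of a smooth map $\mathbb R\to P$. It is *dual* to $\Pi$ if it meets $\Pi$ exactly once, transversely.

**Step 1: every $\Pi$ has a dual strand.** Call a compact set *essential* if each of its neighbourhoods contains a non-contractible loop. For a subset of $\Pi$ or of $P_t=P\times t$, this can be tested within that surface.

Two non-contractible loops in a projective plane always meet. So two disjoint compact subsets of $\Pi$ cannot both be essential, and $\Pi\cap P_t$ is essential for at most one $t$. If $\Pi\cap P_t$ is inessential, it lies in a union of disjoint discs in $P_t$. Then $P_t\setminus\Pi$ contains a non-contractible loop.

The set of $t$ for which $L\cap P_t$ contains such a loop is open, and so is the corresponding set for $U$. These two sets are disjoint, and their union omits at most one point. Hence they are $(-\infty,t_0)$ and $(t_0,\infty)$ for some $t_0$.

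Let $s<t_0$. Every point of a non-contractible loop in $L\cap P_s$ can be reached from the lower end by a path in $L$ of non-decreasing height. Indeed, such a loop stays in $L$ under small vertical translations, and any two such loops in one level meet. So finitely many horizontal and vertical paths suffice. The symmetric statement holds in $U$.

Choose $s_n\nearrow t_0$ and $t_n\searrow t_0$, and non-contractible loops in $L\cap P_{s_n}$ and $U\cap P_{t_n}$. Their projections to $P$ meet at a point $x_n$. After passing to a subsequence, $x_n\to x$, and then $(x,t_0)\in\Pi$.

If $\Pi$ is horizontal at $(x,t_0)$, then for large $n$ the segment $x_n\times[s_n,t_n]$ crosses $\Pi$ once, transversely. Otherwise there are local coordinates $(y_1,y_2,t)$ with $\Pi=\{y_1=0\}$. We then use the straight segment from $(x_n,s_n)$ to $(x_n,t_n)$ in these coordinates. Join the segment to the two ends by the paths above. A small perturbation gives a dual strand.

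**Step 2: fixing strands gives a contractible space.** Let $\sigma$ be a finite non-empty set of disjoint strands. Let $\mathcal R_\sigma\subset\mathcal R$ be the open set of planes dual to all of them.

A level-preserving diffeomorphism makes the strands vertical. A compact family in $\mathcal R_\sigma$ is then graphical over small discs around the corresponding points of $P$, and can be flattened there to height $0$. Let $Q$ be the complement of these discs in $P$. What remains is a family of two-sided surfaces $A\cong Q$ in $Q\times\mathbb R$ with boundary $\partial Q\times0$.

The projection $A\to Q$ is a homeomorphism on boundaries. By mod 2 degree it lifts to no proper connected cover, so it is surjective on $\pi_1$. Finitely generated free groups are Hopfian, so it is injective on $\pi_1$. By Lemma 2.1 and (b) for $Q$, the family contracts. Hence $\mathcal R_\sigma$ is contractible.

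**Step 3.** Consider the simplicial complex of finite sets of disjoint strands. A generic small rotation of a strand misses any given finite set of strands. So every finite subcomplex lies in a cone, and the complex is contractible. By Step 1, the same argument applies to the subcomplex of strands dual to a given $\Pi$. Now (T4) and Step 2 give $\mathcal R\simeq\operatorname{hocolim}_\sigma\mathcal R_\sigma\simeq *$. ∎

**Corollary 3.2.** *The group $\mathrm{Diff}_\partial$ of a cap is contractible. The orbifold $\mathbb S$ is irreducible, and $\mathrm{Isom}(\mathbb S)\to\mathrm{Diff}(\mathbb S)$ is an equivalence.*

*Proof.* By linearisation, the space of embeddings of a cone into $\mathbb R^3/\pm1$ is equivalent to $SO(3)$. It is a principal $\mathrm{Diff}(D^3/\pm1)$-bundle over $\mathcal R$. So $\mathrm{Diff}(D^3/\pm1)\simeq SO(3)$, and the first claim follows from (T1) and (T2).

Irreducibility of $\mathbb S$ follows from (c) and the irreducibility of $P\times\mathbb R$. Finally, $\mathrm{Diff}(\mathbb S)$ acts transitively on parametrised cones with contractible stabiliser. The space of these cones deformation retracts to a free orbit of $\mathrm{Isom}(\mathbb S)$. ∎

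Chow and Li [CL] use Ricci flow to prove the analogue of the last assertion, stated there for subgroups of $SO(4)$.

## 4. From discrete to topological systems

Let $M$ be a connected 3-manifold that is not closed. In this section, either all surfaces are closed, or all are connected with *level boundary*. The latter means that disjoint annuli $S^1\times(-1,1)\subset\partial M$ are fixed, and that the boundary of each surface consists of one circle $S^1\times t$ in each annulus. Isotopies and parallelisms are taken through such surfaces.

Let $\mathcal S$ be a non-empty isotopy-invariant set of non-empty compact two-sided surfaces, called *systems*. A system is *reduced* if no two of its components are parallel. Assume the following.

* **(S1)** If one takes a finite union of disjoint systems and keeps one component from each parallelism class, the result is a system.
* **(S2)** If a component of a system lies in a bicollar $S\times(-1,1)$ of a component $S$ of a system, then it is isotopic to $S$ in that bicollar.

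Let $\mathcal P$ be the poset of reduced systems under inclusion, with the smooth topology. Let $|\mathcal P|$ be the realisation of its semi-simplicial space of strict chains. Let $\Delta$ be the simplicial complex whose simplices are finite sets of disjoint systems.

**Lemma 4.1.** $|\mathcal P|\simeq\Delta$.

*Proof.* A *tube* is the part $\Sigma\times(-1,1)$ of a closed bicollar of a reduced system $\Sigma$. Let $\mathcal U$ be the discrete poset of tubes under inclusion.

First, the tubes containing a given simplex $\sigma$ of $\Delta$ form a non-empty downward directed poset. To see this, add to the surfaces of $\sigma$ all complementary regions that are products between two of their components. These regions form no cycle, because $M$ is not closed. By (S2), the result is a disjoint union of surfaces and products, one for each parallelism class. Its small regular neighbourhoods are tubes, by (S1). By (S2), any tube containing $\sigma$ contains each parallelism class in a single component, together with the products between its members. So it contains one of these small tubes.

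For a tube $U$, let $\mathcal P(U)$ and $\Delta(U)$ consist of the systems lying in $U$. Applying (T4) in each simplicial degree gives
$$|\mathcal P|\simeq\operatorname{hocolim}_{U\in\mathcal U}|\mathcal P(U)|.$$
By (S2) and Proposition 3.1(b), $\mathcal P(U)$ is degreewise equivalent to the finite poset of systems contained in the core of $U$. That poset has a maximum. Hence $|\mathcal P|\simeq|\mathcal U|$.

Each $\Delta(U)$ is contractible, since any finite set of its vertices misses $\Sigma\times t$ for $t$ near $1$. Apply (T5) to the relation $\sigma\subset U$ between the face poset of $\Delta$ and $\mathcal U^{\mathrm{op}}$. This gives $\Delta\simeq|\mathcal U|$. ∎

To contract $\Delta$ we use the following **surgery criterion**. Given finitely many vertices $A_i$, choose a vertex $B$ transverse to them, with boundary disjoint from theirs. Suppose that, whenever some $A_i$ meets $B$, we can find an index $i$ and a system $A_i'$ such that:

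* $A_i'$ is disjoint from $A_i$ and from every $A_j$ that is disjoint from $A_i$;
* $A_i'$ meets $B$ transversely, in fewer circles than $A_i$ does.

Then $\Delta$ is contractible. Indeed, replacing $A_i$ by $A_i'$ changes the inclusion of the subcomplex spanned by the $A_j$ by a homotopy. After finitely many replacements, this subcomplex lies in the star of $B$.

## 5. Spaces of incompressible surfaces

Let $S$ be an incompressible surface in an irreducible orbifold $O$. Fix a lift $\widetilde S\subset\widetilde O$, with stabiliser $\pi_1S$. We define a space $\mathcal V$ of incompressible surfaces.

* If $S$ is closed, assume that $O$ has a singular point. Let $\mathcal V$ consist of the closed incompressible surfaces whose group is conjugate to $\pi_1S$.
* If $\partial S\ne\emptyset$, fix annuli $\partial S\times(-1,1)\subset\partial O$. Consider proper embeddings $S\to O^\circ$ that translate each boundary circle to a level of its annulus. Require a $\pi_1S$-equivariant lift $\widetilde S\to\widetilde O$ that translates $\partial\widetilde S$ in the same way. Let $\mathcal V$ consist of their images.

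**Proposition 5.1.** *The space $\mathcal V$ is contractible. So is its subspace $\mathcal V_0$ of surfaces with boundary $\partial S$.*

*Proof.* The boundary levels give a fibre bundle from $\mathcal V$ to an open cube, with fibre $\mathcal V_0$. So it suffices to treat $\mathcal V$.

**Finding product regions.** Let $A,B\in\mathcal V$ be transverse, with disjoint boundaries and no null-homotopic intersection circles. Let $T^\pm\subset\partial(O|B)$ be the two copies of $B$, extended along the adjacent half-annuli. We claim that some component of $A|B$ is parallel in $O|B$ to a subsurface of $T^+$ or $T^-$.

Choose lifts $\widetilde A,\widetilde B$ with stabiliser $\pi_1S$. If $\partial S\neq\emptyset$, use the lifts in the definition of $\mathcal V$. Consider the tree dual to the preimage of $B$ in $\widetilde O$. The group $\pi_1S$ fixes the edge $\widetilde B$ and acts cocompactly on $\widetilde A$. So the regions met by $\widetilde A$ lie at bounded distance from that edge.

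Choose a farthest such region $v$ and a component $\widetilde E$ of $\widetilde A\cap v$. Let $B'$ be the edge at $v$ leading towards $\widetilde B$, with $B'=\widetilde B$ if $v$ is adjacent to it. The frontier of $\widetilde E$ in $\widetilde A$ lies on $B'$. Moreover $\widetilde E$ can meet $\partial\widetilde O$ only if $B'=\widetilde B$, and then only in the adjacent strips. The stabiliser of $\widetilde E$ fixes $v$ and $\widetilde B$, hence fixes $B'$. Lemma 2.1 now proves the claim.

In particular, disjoint members of $\mathcal V$ are parallel. So $\mathcal S=\mathcal V$ satisfies (S1) in $O^\circ$. It satisfies (S2) by Lemma 2.1. Here $|\mathcal P|=\mathcal V$, so by Lemma 4.1 it remains to check the surgery criterion.

**Null-homotopic circles.** Suppose some circle of some $A_i\cap B$ is null-homotopic. Among the discs in $B$ bounded by such circles, for all $i$, choose one, $D$, that is minimal under inclusion. Say $\partial D\subset A_i$. Then $A_i$ misses the interior of $D$, and every $A_j$ disjoint from $A_i$ misses $D$.

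Replace the disc in $A_i$ bounded by $\partial D$ with $D$, and push the result off $A_i$ towards the side containing $D$. The new surface lies in $\mathcal V$, since only a disc was changed. It satisfies the criterion.

**Essential circles.** Now suppose no circle is null-homotopic. A *pocket* is a product region in $O|B$ between a component $E$ of some $A_i|B$ and a subsurface $T_0\subset T^\pm$, where $A_i$ meets $B$. Pockets exist by the claim. Choose a minimal one, $R$.

Let $A_j$ be equal to or disjoint from $A_i$. Suppose a component of $A_j|B$ other than $E$ meets $R$. Then it lies in $R$, and by Lemma 2.1 it is parallel to a subsurface of $T_0$. If $A_j$ meets $B$, this contradicts minimality. If $A_j$ misses $B$, that subsurface contains a whole copy of $B$. This is impossible, since $\partial T_0$ has a circle in the interior of $B$.

We may therefore push $A_i$ across $R$, slightly beyond $B$, and off itself towards the side containing $R$. Boundary circles move through levels of the annuli. The result satisfies the criterion. ∎

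## 6. Proof of Theorem C

### Cutting

Let $S\subset O$ be incompressible. Assume that $\partial S\ne\emptyset$, or that $O$ is closed and has a singular point. We claim that
$$\mathcal K(O)\simeq\prod_j\mathcal K(O_j),\tag{1}$$
where the $O_j$ are the components of $O|S$.

By Proposition 5.1 and isotopy extension, $\mathcal K(O)$ acts transitively on $\mathcal V_0$. It is therefore equivalent to the stabiliser $\mathcal K_S$ of $S$.

Each $k\in\mathcal K_S$ preserves every lift of $S$ and its sides. This is clear if $\partial S\ne\emptyset$. In the closed case, Smith theory shows that a lift of a singular point is the unique fixed point of its involution. So $k$ fixes it. Thus $k$ fixes a $\pi$-orbit of vertices in the tree dual to $S$, and hence the convex hull of this orbit.

There is only one orbit of edges, so this hull is the whole tree unless it is a vertex. In the latter case, one side of $S$ would be a compact aspherical manifold homotopy equivalent, by inclusion, to its boundary $S$. This is impossible by mod 2 homology.

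Restriction therefore fibres $\mathcal K_S$ over the group of $\pi_1S$-equivariant diffeomorphisms of $\widetilde S$ fixing the boundary. That group is contractible by (T1). The fibre is equivalent to $\prod_j\mathcal K(O_j)$, which proves (1).

### Orbifolds with boundary

Let $h(O)$ be the largest number of disjoint, pairwise non-parallel, closed incompressible surfaces in $O$. It is finite by Kneser–Haken finiteness. Put
$$c(O)=\sum_T(2-\chi(T))^2,$$
summing over the boundary components. We induct lexicographically on $(h,c)$. Caps and orientable manifolds are covered by Corollary 3.2 and (T2).

If $S$ is incompressible with $\partial S\ne\emptyset$, then $h(O_j)\le h(O)$. This is because a product region between closed surfaces that miss $S$ also misses $S$. So if $\partial O$ is compressible, we cut along a compressing disc. This lowers $c$, and (1) applies.

Suppose $\partial O$ is aspherical and $\pi_1$-injective. The restriction $H^1(X;\mathbb Q)\to H^1(\partial X;\mathbb Q)$ is non-zero by duality. Taking an eigenvector of $\tau$, we get a map $f:X\to S^1$ that is homologically non-trivial on $\partial X$ and satisfies $f\tau=f^{\pm1}$. A generic fibre of $f$ projects to a two-sided embedded surface in $O^\circ$.

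Compress this surface, lifting each compression to $X$. We obtain an incompressible surface $S$ whose preimage has a component $S^+$ with $[\partial S^+]\ne0$ in $H_1(\partial X)$. In particular $S$ lies in no collar of a boundary component.

Let $T$ be a boundary component meeting $S$. No closed surface disjoint from $S$ is parallel to $T$, since the product region would contain $S$. So a parallel copy of $T$ can be added to any family counted by $h(O_j)$. Thus $h(O_j)<h(O)$, and (1) completes the induction.

### Closed orbifolds with $X$ not hyperbolic

We use the torus decomposition of $X$: the minimal system of incompressible tori cutting $X$ into Seifert and atoroidal pieces. It is unique up to isotopy. The following standard fact holds whenever $\partial X$ is empty or incompressible.

**(J)** *After isotopy and the addition of parallel copies, this system is $\tau$-invariant and projects to a two-sided surface in $O^\circ$.*

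Indeed, take least area representatives in an invariant metric with convex boundary. By [FHS], these and their $\tau$-images have pairwise disjoint or equal images. Each is embedded or doubly covers an embedded Klein bottle. Take the boundary of an invariant regular neighbourhood of their union; compare [MS, §8].

Now let $O$ be closed and $X$ non-hyperbolic. By (T2) we may assume that $O$ has a singular point. By (1) and the bounded case, it suffices to find an incompressible surface. If $X$ is not Seifert, (J) supplies one.

If $X$ is Seifert, its Euler number vanishes because $\tau$ reverses orientation. Its geometry is thus $\mathbb E^3$ or $\mathbb H^2\times\mathbb R$. Finite group actions on such manifolds preserve a geometric structure [MS, Theorem 2.1].

It follows that $\pi$ acts isometrically on a line with no fixed point. For $\mathbb H^2\times\mathbb R$, use the second factor. In the flat case, the point group is $\{\pm1\}$ times the holonomy of $X$. The holonomy is cyclic or $(\mathbb Z/2)^2$, so there is an invariant direction.

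The translation cocycle of this action is a non-zero class in $H^1(\pi;\mathbb R)$, with coefficients twisted by a sign. Replacing it by an integral class gives a surjection from $\pi$ to $\mathbb Z$ or $\mathbb Z/2*\mathbb Z/2$. The usual transversality and compression argument [He, Chapter 6] gives a dual closed two-sided surface in $O^\circ$ with $\pi_1$-injective components. If they all bounded caps, one complementary region would carry $\pi$, and the image of $\pi$ would be finite. So one component is incompressible.

### Closed orbifolds with $X$ hyperbolic

Fix a hyperbolic metric $g_0$ on $X$. Bamler and Kleiner [BK] assign to each Riemannian metric $g$ on $X$ an open set $W_g\subset X$ and a metric $\check g$ on $W_g$, with these properties:

1. $(W_g,\check g)$ is isometric to the complement of a finite set in $(X,g_0)$.
2. If $g$ is hyperbolic, then $(W_g,\check g)=(X,g)$.
3. For compact $Z$, the set $\{g:Z\subset W_g\}$ is open, and $\check g|_Z$ varies continuously on it.

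The assignment is defined canonically from the singular Ricci flow of $g$. By uniqueness of that flow, it commutes with all diffeomorphisms of $X$. We now give an equivariant version of their extension argument.

Let $B\subset X$ be a $\tau$-invariant finite union of disjoint closed balls, possibly empty. Put $Z=X\setminus\operatorname{int}B$. Let $\mathcal H(Z)$ be the space of metrics on $Z$ that embed isometrically in $(X,g_0)$. By Mostow rigidity, $\mathcal H(X)$ is the space of all hyperbolic metrics.

**Claim.** *Restriction $\mathcal H(X)^\tau\to\mathcal H(Z)^\tau$ is a fibre bundle with contractible fibres.*

Since $X$ is irreducible and $\pi_1Z\ne1$, every embedding $e:Z\to X$ has complement a union of balls. So $e$ is an isomorphism on $\pi_1$. Comparing developing maps shows that $e^*g_0$ determines $e$ up to the free action of the finite group $J=\mathrm{Isom}(X,g_0)$. Developing maps depend continuously on the metric, so $\mathcal H(Z)\cong\mathrm{Emb}(Z,X)/J$. Therefore
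$$\mathcal H(Z)^\tau\cong\Big(\coprod_{\iota\in J}\{e:e\tau=\iota e\}\Big)\Big/J,$$
and the same formula holds with $X$ in place of $Z$.

Restriction of equivariant embeddings from $X$ to $Z$ is a fibre bundle. We show that it is onto. The involution $\tau$ acts freely on $\partial B$, since its derivative at a fixed point is $-1$. An involution of a ball that is free on the boundary has exactly one fixed point, by Smith theory. Its quotient is a cone, by doubling, [Li], and Proposition 3.1(c). Hence every equivariant $e$ extends, by (T1).

The extensions of $e$ form a torsor under $\mathrm{Diff}_\partial(B/\tau)$, which is contractible by Corollary 3.2. This proves the claim.

Let $\mathcal M$ be the convex space of $\tau$-invariant metrics on $X$, and put $U_B=\{g\in\mathcal M:Z\subset W_g\}$. For fixed $g$, the poset of $B$ with $g\in U_B$ is non-empty and downward directed. Indeed, the metric spheres of a small radius about the punctures of $(W_g,\check g)$ bound such a $B$, and these $B$ are coinitial. By (T4), $\operatorname{hocolim}_BU_B$ is contractible. Put
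$$E_B=\{(g,g')\in U_B\times\mathcal H(X)^\tau: g'|_Z=\check g|_Z\}.$$
The claim shows that $E_B\to U_B$ is an equivalence. So $\operatorname{hocolim}_BE_B$ is contractible.

The identity of $\mathcal H(X)^\tau$ factors through this homotopy colimit, by $g\mapsto(g,g)\in E_\emptyset$ followed by the second projection. Hence $\mathcal H(X)^\tau$ is contractible.

The centraliser $\mathrm{Diff}(X)^\tau$ acts on $\mathcal H(X)^\tau$ with open orbits, by the displayed formula. So it acts transitively and is equivalent to a stabiliser, which is a finite group of isometries. Since $\pi^+$ has trivial centre, $\mathcal K(O)$ is the open subgroup of $\mathrm{Diff}(X)^\tau$ of maps homotopic to the identity. It contains no non-trivial isometry, so it is contractible. This proves Theorem C. ∎

## 7. Finiteness for irreducible orbifolds

### A class of groups

Let $\mathcal G$ be the smallest class of groups that contains the finite groups and has the following property. If a group acts cocompactly on a contractible CW complex with all cell stabilisers in $\mathcal G$, then it lies in $\mathcal G$. Cell stabilisers are required to fix their cells pointwise.

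Virtually polycyclic groups lie in $\mathcal G$, since they have cocompact classifying spaces for proper actions [Lü]. Induction on the definition gives three facts.

* **(G1)** The class $\mathcal G$ is closed under passage to subgroups of finite index.
* **(G2)** Suppose $H\to H'$ is onto, $H'\in\mathcal G$, and the preimage of each finite subgroup lies in $\mathcal G$. Then $H\in\mathcal G$. This applies whenever $H'\in\mathcal G$ and the kernel is virtually polycyclic.
* **(G3)** Suppose $H\in\mathcal G$ and $Y\to BH$ is a fibration whose pullback to $B\Phi$ is finite for every finite $\Phi\le H$. Then $Y$ is finite.

For (G3), a cocompact action builds $Y$ by finitely many homotopy pushouts from the pullbacks associated with the cell stabilisers.

### Mapping class groups

Until Proposition 7.4, let $O=X/\tau$ be non-orientable and irreducible, with $\widetilde O$ contractible. Put $G=\mathrm{Diff}_\partial(O)$ and $\Gamma=\pi_0G$.

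Suppose $\partial O\ne\emptyset$. If $f\in G$ is trivial in $\pi_0\mathrm{Diff}_\partial(X)$, it has a lift fixing $\partial\widetilde O$. This lift commutes with $\pi$, so it lies in $\mathcal K(O)$. Theorem C and (T3) give
$$G\simeq\Gamma\le\pi_0\mathrm{Diff}_\partial(X),\qquad\text{and }\Gamma\text{ is torsion-free.}\tag{2}$$

Suppose $O$ is closed. Let $\widehat G$ be the group of orientation-preserving diffeomorphisms of $\widetilde O$ normalising $\pi$. Then $\widehat G/\pi^+=G$. By Theorem C,
$$\widehat G\simeq\widehat\Gamma:=\pi_0\widehat G\le\mathrm{Aut}(\pi).\tag{3}$$
Fix $t\in\pi\setminus\pi^+$. The map $a\mapsto a(t)t^{-1}$ embeds the kernel of $\widehat\Gamma\to\mathrm{Aut}(\pi^+)$ in the centre of $\pi^+$. This kernel is therefore finitely generated free abelian.

**Proposition 7.1.** *If $\partial O$ is empty, or is aspherical and $\pi_1$-injective, then $\Gamma\in\mathcal G$.*

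*Proof.* The map $\Gamma\to\mathrm{Out}(\pi^+)$ has finitely generated abelian kernel. In the closed case this follows from the preceding paragraph. In the bounded case, homotopic orientation-preserving diffeomorphisms of $X$ are isotopic [Wa, Theorem 7.1]. So by (2) the kernel is a subquotient of $\pi_1\mathrm{Diff}(\partial X)$.

The image is finite if $X$ is closed hyperbolic, a Sol manifold, or an interval bundle over a torus or Klein bottle. This settles those cases.

If $X$ is closed and flat, then $O$ is flat [MS]. Let $H\le GL_3(\mathbb Z)$ be its point group, with normaliser $N(H)$. By Bieberbach's theorems, $\Gamma\to N(H)/H$ has virtually polycyclic kernel and image of finite index. The group $GL_3(\mathbb Z)$ has a cocompact classifying space for proper actions [As]. Its $H$-fixed set is contractible, and $N(H)/H$ acts on it properly and cocompactly. Apply (G1) and (G2).

In the remaining cases, each piece $W$ of the torus decomposition is hyperbolic, a twisted interval bundle over the Klein bottle, or Seifert fibred over a hyperbolic orbifold $Q_W$. We construct a cocompact action of $\Gamma$ with virtually polycyclic stabilisers.

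**The space.** Choose a characteristic orientable surface cover of each $Q_W$, depending only on its isomorphism type. Let $\mathcal T_W$ be the part of the finite-area Teichmüller space of $Q_W$ where this cover has no closed geodesic shorter than a small $\varepsilon$.

Teichmüller space deformation retracts to $\mathcal T_W$, equivariantly for all mapping classes. The argument of [JW] gives this, and applies to orientation-reversing classes too. The short geodesics of the cover are disjoint, so their lengths belong to a system of Fenchel–Nielsen coordinates. An invariant partition of unity gives an invariant vector field increasing all these lengths at unit speed, and we flow along it.

The fixed set of a finite group in Teichmüller space is the Teichmüller space of a quotient orbifold [Ke]. So finite groups have contractible fixed sets in $\mathcal T_W$. The mapping class group of $X$ acts on $\prod_W\mathcal T_W$. Hence $\Gamma$ acts on the contractible space
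$$\mathcal T=\Big(\prod_W\mathcal T_W\Big)^\tau.$$
This space is semianalytic, and the action factors through a proper analytic action. So it has an equivariant triangulation.

**Cocompactness.** By (J), we may assume that $\tau$ permutes the pieces. If $\tau W=W$, we may take the Seifert fibration to be invariant [MS, Theorem 2.2]. Then $\tau$ acts non-trivially on $Q_W$. Otherwise it would reflect every fibre, and its fixed points would not be isolated. Put $Q=Q_W/\tau$ in this case, and $Q=Q_W$ if $\tau W\ne W$.

The space $\mathcal T$ has one factor for each $\tau$-orbit of Seifert pieces with hyperbolic base. By Mumford compactness, $\mathrm{Mod}(Q)$ acts cocompactly on the corresponding factor. It therefore suffices to lift a finite-index subgroup of $\mathrm{Mod}(Q)$ to diffeomorphisms of $O$ supported in the image of $W$.

Remove from $Q$ a regular neighbourhood of its boundary, its singular locus and one further point. Call the resulting surface $Q_0$. The group $\pi_0\mathrm{Diff}_\partial(Q_0)$ has image of finite index in $\mathrm{Mod}(Q)$.

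The part of $O$ over $Q_0$ is a circle bundle. Since $Q_0$ has boundary, this bundle is $Q_1\times_{\mathbb Z/2}S^1$ for a possibly trivial double cover $Q_1\to Q_0$. A finite-index subgroup of $\pi_0\mathrm{Diff}_\partial(Q_0)$ lifts to $Q_1$ fixing the boundary. It thus lifts to the bundle, and extends to $O$ by the identity.

**Stabilisers.** Let $H\le\mathrm{Out}(\pi^+)$ be the image of a point stabiliser. After passing to finite index, $H$ preserves every piece and each side of every torus. Consider the restriction map
$$H\to\prod_W\mathrm{Out}(\pi_1W).$$
By [Wa, Theorem 7.1], its kernel lies in the finitely generated abelian group of twists along the tori. We check that its image in each factor is virtually polycyclic.

For the Klein bottle group, $\mathrm{Out}$ is finite.

For a Seifert piece with hyperbolic base, the image in $\mathrm{Out}(\pi_1Q_W)$ is finite by properness. The automorphisms inducing the identity on both $\pi_1Q_W$ and the fibre subgroup form a finitely generated abelian group of cocycles.

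For a hyperbolic piece, choose a geometrically finite structure whose only cusps are the boundary tori. Our diffeomorphisms are the identity on the conformal boundary, which lies in $\partial X$. By Mostow–Prasad rigidity and Marden's isomorphism theorem [Ma], a homeomorphism that is conformal on the conformal boundary is homotopic to an isometry. The isometry group is finite.

So the stabilisers are virtually polycyclic. ∎

**Proposition 7.2.** *If $\partial O\ne\emptyset$, then $BG$ is finite.*

*Proof.* Induct on $c(O)$. Caps are covered by Corollary 3.2.

Suppose $S$ is a compressing disc for $\partial O$. Then $\mathcal V_0$ is the space of all discs in $O^\circ$ with boundary $\partial S$. Proposition 5.1 gives $BG\simeq B\mathrm{Diff}_\partial(O|S)$. This is finite by induction and (T3).

Otherwise $\Gamma\in\mathcal G$ by Proposition 7.1. By (2) and (G3), $BG\simeq B\Gamma$ is finite. ∎

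### Closed orbifolds with a frame

Let $\mathrm{Fr}$ denote the bundle of positively oriented frames. For closed $O$, put
$$Y=\mathrm{Fr}(X)/\!\!/G,\qquad Y^{\rm sing}=\mathrm{Fr}(X)|_{X^\tau}/\!\!/G,\qquad Y^{\rm reg}=\mathrm{Fr}(X\setminus X^\tau)/\!\!/G.$$

**Proposition 7.3.** *These three spaces are finite.*

*Proof.* As in §6, $X$ is non-Seifert or has geometry $\mathbb E^3$ or $\mathbb H^2\times\mathbb R$. In every case it is Haken or hyperbolic.

In the non-Seifert case, $\pi^+$ has trivial centre and Nielsen realisation holds. That is, every finite subgroup of $\mathrm{Out}(\pi^+)$ is realised by a group of diffeomorphisms of $X$. This is Mostow rigidity for hyperbolic $X$, and Zimmermann's theorem [Zi] for Haken $X$. The preimage of such a subgroup in $\mathrm{Aut}(\pi^+)$ therefore acts properly and cocompactly on $\widetilde O\cong\mathbb R^3$.

**Step 1: $\widehat\Gamma\in\mathcal G$.** By Proposition 7.1 and (G2), it suffices to treat the preimage $H\le\widehat\Gamma$ of a finite subgroup of $\Gamma$. This group contains the image of $\pi^+$ with finite index.

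If $X$ is non-Seifert, $H$ acts properly and cocompactly on $\mathbb R^3$, as just noted. If $X$ is flat, $H$ is virtually abelian. In the remaining case, the quotient of $H$ by the image of the fibre subgroup is a finite extension of a cocompact hyperbolic 2-orbifold group. It acts properly and cocompactly on $\mathbb H^2$ by [Ke]. In each case $H\in\mathcal G$.

**Step 2: finite subgroups.** For $H\le\widehat\Gamma$, let $\widehat G_H\le\widehat G$ be its preimage, and put
$$Y_H=\mathrm{Fr}(\widetilde O)/\!\!/\widehat G_H.$$
This is the pullback to $BH$ of $Y\simeq Y_{\widehat\Gamma}\to B\widehat\Gamma$. We show that $Y_\Phi$ is finite for every finite $\Phi\le\widehat\Gamma$.

The kernel of $\widehat\Gamma\to\mathrm{Aut}(\pi^+)$ is torsion-free, so $\Phi$ embeds in $\mathrm{Aut}(\pi^+)$. Let $D_\Phi$ be the group of all diffeomorphisms of $\widetilde O$ that normalise $\pi^+$ and induce an element of $\Phi$. By (3) and contractibility of $\mathcal K(X)$, the inclusion $\widehat G_\Phi\subset D_\Phi$ is an equivalence.

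It suffices to find a homomorphic section $\Phi\to D_\Phi$ whose action has a fixed point. The derivative at that point is faithful, and so $Y_\Phi\simeq SO(3)/\Phi$, a closed manifold.

* *$X$ non-Seifert.* Nielsen realisation gives the section. It has a fixed point because smooth finite group actions on $\mathbb R^3$ are conjugate to linear ones, by work of Meeks–Yau and Kwasik–Schultz [KS].

* *$X$ flat.* The affine elements of $D_\Phi$ form an extension of $\Phi$ by a real vector space. Such an extension splits, and a finite affine group has a fixed point.

* *$X$ modelled on $\mathbb H^2\times\mathbb R$.* By [Ke], choose the base metric so that each $f\in\Phi$ is induced on the base group by an isometry $g_f$ of $\mathbb H^2$. Let $\epsilon_f=\pm1$ be the action of $f$ on the fibre subgroup. Consider maps
$$(z,t)\mapsto(g_fz,\ \epsilon_ft+u(z)).$$
The condition that such a map induce $f$ prescribes the coboundary of $u$ as a cocycle of the base group with sign-twisted coefficients. A partition of unity solves this equation, since the base group acts properly. The solutions, for all $f$, form an extension of $\Phi$ by a real vector space, which splits. The resulting action fixes a point of $\mathbb H^2$ and acts affinely on the line over it. So it has a fixed point.

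**Step 3.** By (G3), $Y_H$ is finite whenever $H\in\mathcal G$. In particular $Y$ is finite.

Let $x\in X^\tau$ have lift $\tilde x$. The stabiliser $G_x$ is open of finite index in $G$. It is isomorphic to the stabiliser of $\tilde x$ in $\widehat G$, which is $\widehat G_H$ for a subgroup $H\cong\pi_0G_x$. By (G1), $H\in\mathcal G$. The inclusion $\mathrm{Fr}_{\tilde x}\subset\mathrm{Fr}(\widetilde O)$ is an equivalence. So the component of $Y^{\rm sing}$ corresponding to $x$ is equivalent to $Y_H$, and $Y^{\rm sing}$ is finite.

Finally, replace each point of $X^\tau$ by its sphere of tangent directions. This construction is $G$-equivariant. It expresses $Y$ as a homotopy pushout
$$Y^{\rm reg}\longleftarrow Y^{\rm sing}\times S^2\longrightarrow Y^{\rm sing}.$$
The map $Y^{\rm reg}\to Y$ is an isomorphism on $\pi_0$ and $\pi_1$, because $X^\tau$ has codimension three. Over $\mathbb Z[\pi_1Y]$, the chain complexes of the other three spaces in the pushout square are equivalent to finite free complexes. Hence so is that of $Y^{\rm reg}$. Its fundamental group is finitely presented, so $Y^{\rm reg}$ is finite by Wall's criterion [Wl]. ∎

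**Proposition 7.4.** *Theorem A holds for every manifold $N$ whose capping $O$ is irreducible.*

*Proof.* By (T3), assume that $N$ is non-orientable. Put $G=\mathrm{Diff}_\partial(O)$.

Let $\mathcal C$ be the space of collections of disjoint caps in the interior of $O$, of the same number and types as those attached to $N$. Caps corresponding to components of $F$ are labelled and parametrised, and the others are not. By (T1) and Corollary 3.2, the stabiliser in $G$ of the given collection is equivalent to $\mathrm{Diff}_F(N)$. So $B\mathrm{Diff}_F(N)$ is a component of $\mathcal C/\!\!/G$.

By the same results and linearisation, $\mathcal C$ is equivalent to a configuration space of points, some of them labelled and framed. Such spaces are finite. If $\partial O\ne\emptyset$, apply Proposition 7.2 to the fibration $\mathcal C\to\mathcal C/\!\!/G\to BG$.

If $O$ is closed, at least one cap is parametrised. Forgetting the other caps fibres $\mathcal C/\!\!/G$ over $Y^{\rm reg}$ or $Y^{\rm sing}$, with finite configuration spaces as fibres. For $O\ne\mathbb S$, these bases are finite by Proposition 7.3.

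For $O=\mathbb S$, Corollary 3.2 lets us replace $G$ by a compact group of isometries, which acts freely on orthonormal frames. The two bases are then equivalent to interiors of compact manifolds. ∎

## 8. Separating systems and the proof of Theorem A

Let $M$ and $F$ be as in Theorem A. By Proposition 7.4, we may assume that the capping of $M$ is not irreducible.

Let $\Sigma$ be a finite disjoint union of spheres and two-sided projective planes in the interior of $M$. Its *pieces* are the components of $M|\Sigma$. Call $\Sigma$ *complete* if every piece has irreducible capping. We use the following observation.

**(∗)** *Adding a disjoint sphere or two-sided projective plane to a complete $\Sigma$ keeps it complete. The list of capped pieces changes only by the addition of $S^3$ or $\mathbb S$, up to diffeomorphisms fixing the aspherical components of $\partial M$.*

Indeed, the new surface bounds a cap in a capped piece. Cutting and capping along it returns that capped piece together with the double of the cap.

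A *separating system* is a complete $\Sigma$ none of whose components bounds a ball in $M$. Kneser–Haken finiteness bounds the size of any disjoint family of pairwise non-parallel spheres and two-sided projective planes that bound no balls. A maximal such family is complete. So separating systems exist, and reduced ones have boundedly many components.

Let $\mathcal P$ be the topological poset of reduced separating systems.

**Proposition 8.1.** *The space $|\mathcal P|$ is contractible, and $\mathrm{Diff}_F(M)$ has finitely many orbits on $\mathcal P$.*

*Proof.* Condition (S1) follows from (∗), since deleting a parallel copy only adds a collar to a piece. Condition (S2) follows from Alexander's theorem, the irreducibility of $\mathbb RP^2\times\mathbb R$, and Proposition 3.1(c). We check the surgery criterion.

Let $B$ be a separating system transverse to separating systems $A_1,\dots,A_n$. Each intersection circle is two-sided in both surfaces, so it bounds a disc in each. Among all such discs in $B$, choose one, $D$, that is minimal under inclusion. Say $\partial D$ lies on the component $S$ of $A_i$. The interior of $D$ misses $A_i$, and $D$ misses every $A_j$ disjoint from $A_i$.

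Surger a parallel copy of $S$ along $D$. This gives a surface $S'\cong S$ and a sphere $S''$. Together with $S$, they bound a copy of $S\times I$ with a ball removed. The union $A_i\cup S'\cup S''$ is complete by (∗). Deleting $S$ attaches this punctured collar to another piece, which does not change its capping. So the result is still complete.

Next delete the spheres that bound balls in $M$, innermost first. This only fills punctures. Finally, push the remaining old components off $A_i$. We obtain a separating system satisfying the criterion. Hence $\Delta$ is contractible, and so is $|\mathcal P|$ by Lemma 4.1.

Since $\Delta$ is connected, (∗) shows that all separating systems have the same capped pieces, apart from copies of $S^3$ and $\mathbb S$. The identifications fix the union $F_0$ of the aspherical boundary components of $M$.

For reduced $\Sigma$, the pair $(M,\Sigma)$ is built from this fixed list and boundedly many copies of $S^3$ and $\mathbb S$. One removes boundedly many caps and glues some of the resulting boundaries in pairs. By (T1), there are finitely many outcomes up to diffeomorphism relative to $F_0$. So $\mathrm{Diff}_{F_0}(M)$ has finitely many orbits on $\mathcal P$.

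By (T1) again, $\mathrm{Diff}_F(M)$ has image of finite index in $\pi_0\mathrm{Diff}_{F_0}(M)$. Its orbits are unions of isotopy classes, so it too has finitely many orbits. ∎

Write $\mathrm{Diff}_F(M,\Sigma)$ for the subgroup preserving $\Sigma$ setwise.

**Lemma 8.2.** *For any compact connected $M$, admissible $F$ and complete $\Sigma$, the space $B\mathrm{Diff}_F(M,\Sigma)$ is finite.*

*Proof.* First suppose that each component of $\Sigma$ has different pieces on its two sides. Induct on the number of components. The case $\Sigma=\emptyset$ is Proposition 7.4.

Choose a piece $N$ meeting $F$. The group preserves $N$, and $F\cap N$ is admissible for $N$. Restriction
$$\mathrm{Diff}_F(M,\Sigma)\to\mathrm{Diff}_{F\cap N}(N)$$
is a fibration onto an open subgroup. This subgroup has finite index, because it contains $\mathrm{Diff}_\partial(N)$, and spheres and projective planes have finite mapping class groups. Its classifying space is finite by Proposition 7.4.

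The kernel is equivalent to $\prod\mathrm{Diff}_{F'}(M',\Sigma')$. Here $M'$ runs over the components of $\overline{M\setminus N}$, with $F'=M'\cap(F\cup N)$ and $\Sigma'=\Sigma\cap\operatorname{int}M'$. Each $F'$ is admissible, and each $\Sigma'$ is complete with fewer components. Induction and the fibration of classifying spaces finish this case.

In general, let $\nu$ be a closed bicollar of $\Sigma$. By Proposition 3.1, the space of cores of a given $\nu$ is contractible. So is the space of unparametrised bicollars of a given $\Sigma$. Hence
$$B\mathrm{Diff}_F(M,\Sigma)\simeq B\mathrm{Diff}_F(M,\nu).$$
The right side is a finite cover of $B\mathrm{Diff}_F(M,\partial\nu)$, to which the first case applies. ∎

**Proof of Theorem A.** By Proposition 8.1,
$$B\mathrm{Diff}_F(M)\simeq|\mathcal P|/\!\!/\mathrm{Diff}_F(M).$$
The right side is the realisation of a semi-simplicial space that is empty in large degrees. In each degree it is a finite disjoint union of classifying spaces of stabilisers of chains $\Sigma_0\subset\dots\subset\Sigma_p$.

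Such a stabiliser is open of finite index in $\mathrm{Diff}_F(M,\Sigma_p)$. Its classifying space is therefore finite by Lemma 8.2. The realisation is built from these spaces by finitely many homotopy pushouts, so it is finite. ∎

**Proof of Corollary B.** Let $D\subset M$ be a ball, and let $E$ be the classifying space of the group of diffeomorphisms fixing $D$ pointwise. Then $E\simeq B\mathrm{Diff}_\partial(M\setminus\operatorname{int}D)$ is finite by Theorem A.

The homotopy fibre of $E\to B\mathrm{Diff}(M)$ is equivalent to a union of components of the frame bundle of $M$, so it is finite. Hence every iterated homotopy fibre product of $E$ over $B\mathrm{Diff}(M)$ is finite. These products form a semi-simplicial space with realisation $B\mathrm{Diff}(M)$. Its $p$-th term contributes finitely many cells, all of dimension at least $p$. ∎

## References

[As] A. Ash, Small-dimensional classifying spaces for arithmetic subgroups of general linear groups, *Duke Math. J.* 51 (1984).

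[B+] P. Bader, R. Boyd, G. Carfora, et al., A survey on mapping class groups of 3-manifolds, arXiv:2609.00233.

[BB] R. Boyd, C. Bregman, Embedding spaces of split links, arXiv preprint, 2022.

[BBS] R. Boyd, C. Bregman, J. Steinebrunner, Moduli spaces of 3-manifolds with boundary are finite, arXiv:2404.12748.

[BK] R. Bamler, B. Kleiner, Ricci flow and diffeomorphism groups of 3-manifolds, *J. Amer. Math. Soc.* 36 (2023).

[CL] T.-K. A. Chow, Y. Li, Equivariant 3-manifolds with positive scalar curvature, arXiv:2109.12725.

[DL] J. Dinkelbach, B. Leeb, Equivariant Ricci flow with surgery and applications to finite group actions on geometric 3-manifolds, *Geom. Topol.* 13 (2009).

[FHS] M. Freedman, J. Hass, P. Scott, Least area incompressible surfaces in 3-manifolds, *Invent. Math.* 71 (1983).

[Ga] D. Gabai, The Smale conjecture for hyperbolic 3-manifolds, *J. Differential Geom.* 58 (2001).

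[Gr] A. Gramain, Le type d'homotopie du groupe des difféomorphismes d'une surface compacte, *Ann. Sci. École Norm. Sup.* 6 (1973).

[H1] A. Hatcher, Homeomorphisms of sufficiently large $P^2$-irreducible 3-manifolds, *Topology* 15 (1976).

[H2] A. Hatcher, A proof of the Smale conjecture, *Ann. of Math.* 117 (1983).

[He] J. Hempel, *3-Manifolds*, Princeton University Press, 1976.

[HM] A. Hatcher, D. McCullough, Finiteness of classifying spaces of relative diffeomorphism groups of 3-manifolds, *Geom. Topol.* 1 (1997).

[Iv] N. Ivanov, Groups of diffeomorphisms of Waldhausen manifolds, *Zap. Nauchn. Sem. LOMI* 66 (1976).

[JW] L. Ji, S. Wolpert, A cofinite universal space for proper actions for mapping class groups, arXiv:0811.3871.

[Ke] S. Kerckhoff, The Nielsen realization problem, *Ann. of Math.* 117 (1983).

[Ki] R. Kirby (ed.), Problems in low-dimensional topology, in *Geometric Topology*, AMS/IP, 1997.

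[KS] S. Kwasik, R. Schultz, Icosahedral group actions on $\mathbb R^3$, *Invent. Math.* 108 (1992).

[Li] G. R. Livesay, Involutions with two fixed points on the three-sphere, *Ann. of Math.* 78 (1963).

[Lu] J. Lurie, *Higher Algebra*, 2017.

[Lü] W. Lück, Survey on classifying spaces for families of subgroups, *Progr. Math.* 248 (2005).

[Ma] A. Marden, The geometry of finitely generated Kleinian groups, *Ann. of Math.* 99 (1974).

[Mc] D. McCullough, Virtually geometrically finite mapping class groups of 3-manifolds, *J. Differential Geom.* 33 (1991).

[MS] W. Meeks, P. Scott, Finite group actions on 3-manifolds, *Invent. Math.* 86 (1986).

[Na] S. Nariman, On the finiteness of the classifying space of diffeomorphisms of reducible three manifolds, arXiv preprint, 2021.

[Qu] D. Quillen, Homotopy properties of the poset of nontrivial $p$-subgroups of a group, *Adv. Math.* 28 (1978).

[Wa] F. Waldhausen, On irreducible 3-manifolds which are sufficiently large, *Ann. of Math.* 87 (1968).

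[Wl] C. T. C. Wall, Finiteness conditions for CW complexes II, *Proc. Roy. Soc. A* 295 (1966).

[Zi] B. Zimmermann, Das Nielsensche Realisierungsproblem für hinreichend große 3-Mannigfaltigkeiten, *Math. Z.* 180 (1982).
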